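# Reversal of magnon supercurrents and trapping of magnons by a hot spot in a tangentially magnetized film

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hot spot in a tangentially magnetized film is known to repel a magnon Bose–Einstein condensate through its demagnetizing field. It has been suggested that the flow reverses in thin films. We derive the potential felt by the condensate from the full dipole-exchange Landau–Lifshitz problem, to first order in the heating and for any film thickness $d$. The reversal occurs in thick films as well, once the spot is wider than a length of order $d^2/\ell$, where $\ell$ is the exchange length. For a Gaussian spot, the flow across the field, the central frequency shift, and the flow along the field change sign at three widths in the ratio $3:4:9$. We also prove that no weak hot spot is purely repulsive: each one binds a spin-wave mode below the bottom of the spectrum.

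---

Magnons in yttrium iron garnet (YIG) films can form a Bose–Einstein condensate (BEC) at room temperature [1]. Laser heating creates reconfigurable magnetization patterns in such films [2], and it has been used to launch magnon supercurrents [3], to excite Bogoliubov waves [4], and to confine the condensate between two spots [5]. These experiments were first interpreted by assuming that heating lowers the BEC frequency. Schweizer *et al.* [6] then showed that the demagnetizing field of a hot spot raises this frequency and drives the condensate outward. Their analysis models the spot as a spheroid and identifies the BEC frequency with $\gamma$ times the internal field. They expected the flow to reverse in submicron films, where this identification fails, but gave no criterion.

Here, we obtain the potential for an arbitrary smooth heating pattern without either simplification. We use it to establish the reversal, to show that it happens only once as the spot is widened, and to calculate its thresholds. We then prove, in the full micromagnetic model, that even a spot with a repulsive center traps magnons.

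A rough estimate shows what to expect. A relative loss of magnetization $\epsilon$ over a width $w\gg d$ raises the internal field by about $4\pi M\epsilon\,d/w$. However, the bottom of the spectrum of a thick film lies above $\gamma H$ by about $\gamma\,4\pi M\ell/d$ [7,8], and heating reduces this excess by a fraction of order $\epsilon$. The two effects balance at $w\sim d^2/\ell$.

For a quantitative treatment, consider an isotropic film $|z|<d/2$ with free surface spins in a field $H\hat{\mathbf x}$. Its magnetization and exchange stiffness are $Ms$ and $As^\alpha$, where
$$s=1-\epsilon f(\mathbf r),\qquad \mathbf r=(x,y).$$
The profile $f$ is smooth and rapidly decreasing, with $0\le f\le1$ and $f\not\equiv0$. We take $\alpha\ge1$; the mean-field value is $\alpha=2$. We set $\gamma=1$ and write
$$b=4\pi M,\qquad D=2A/M,\qquad \ell=\sqrt{D/b},\qquad \mu=1+b/H .$$
The energy of the unit vector field $\mathbf m$, divided by $M$, is
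$$\int\Big[\tfrac D2s^\alpha|\nabla\mathbf m|^2-Hsm_x\Big]+\tfrac b2\langle s\mathbf m,\hat Ns\mathbf m\rangle . \tag{1}$$
The demagnetizing operator $\hat N$ has the Fourier symbol $K_iK_j/K^2$, with $\mathbf K=(\mathbf k,q)$. From now on, $\mathbf m$ denotes the equilibrium, $\mathbf m_\perp$ its tilt away from $\hat{\mathbf x}$, and $\mathbf h=-b\hat Ns\mathbf m=-\nabla\phi$ its stray field.

The frequencies of the linearized Landau–Lifshitz equation are the stationary values of $\mathcal E/\mathcal S$ over complex fields $\boldsymbol\xi\perp\mathbf m$, where
$$\begin{aligned}
\mathcal E&=\int\big[Ds^\alpha|\nabla\boldsymbol\xi|^2+\lambda|\boldsymbol\xi|^2\big]+b\langle s\boldsymbol\xi,\hat Ns\boldsymbol\xi\rangle,\\
\lambda&=s\,\mathbf m\cdot(H\hat{\mathbf x}+\mathbf h)-Ds^\alpha|\nabla\mathbf m|^2,\\
\mathcal S&=i\int s\,\mathbf m\cdot(\boldsymbol\xi\times\boldsymbol\xi^*).
\end{aligned}\tag{2}$$
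Here $\mathcal E$ is the second variation of Eq. (1), and $\mathcal S$ is proportional to the number of magnons. The bottom of the spectrum is the infimum of $\mathcal E/\mathcal S$ over $\mathcal S>0$.

We begin with the unheated film. Put $\boldsymbol\xi=\mathbf e(z)e^{i\mathbf k\cdot\mathbf r}$ with $\mathbf e=(0,u,iv)$ and $2\,\mathrm{Re}\int u^*v\,dz=1$. The lowest branch is the minimum over $\mathbf e$ of $Hn+E_{\rm ex}+E_{\rm dip}$, where
$$n=\int|\mathbf e|^2dz,\quad E_{\rm ex}=D\int\big(k^2|\mathbf e|^2+|\mathbf e'|^2\big)dz,\quad E_{\rm dip}=b\int\frac{dq}{2\pi}\frac{|k_y\hat u+iq\hat v|^2}{k^2+q^2}. \tag{3}$$
Let $\omega_0$ be the global minimum. Since Eq. (3) is even in $k_x$, it is reached with the same profile $\mathbf e$ in two valleys $\mathbf k_\pm=(\pm k_{0x},k_{0y})$. In practice $k_{0y}=0$ [7–9], but our estimates do not require this.

A $z$-independent trial profile with small $\mathbf k\parallel\hat{\mathbf x}$ lies below the $k=0$ frequency $\sqrt{H(H+b)}$. Therefore $k_0=|\mathbf k_\pm|>0$. Moreover, $Dk_0^2\le\omega_0-H<b/2$.

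With $n$, $E_{\rm ex}$, and $E_{\rm dip}$ evaluated at this minimum, we define
$$\beta=E_{\rm dip}+(\alpha-1)E_{\rm ex}. \tag{4}$$
Uniform heating replaces $b$ by $bs$ and $D$ by $Ds^{\alpha-1}$, so it shifts $\omega_0$ by $-\epsilon\beta$. Similarly, $n=\partial\omega_0/\partial H$.

The coefficient $\beta$ is positive at every thickness. Indeed, $E_{\rm dip}=0$ would require $k_yu+v'=0$ and $v(\pm d/2)=0$. These conditions give $\mathrm{Re}\int u^*v\,dz=0$, contrary to the normalization.

To evaluate $\beta$, we bound $\omega_0$ from both sides. On functions supported in the film, the multiplier $X=q^2/(k^2+q^2)$ acts as the identity minus the integral operator with kernel $(k/2)e^{-k|z-z'|}$. Its lowest eigenfunction is $\cos q_kz$, with eigenvalue $\nu$, where
$$q_k\tan(q_kd/2)=k,\qquad 0<q_k<\pi/d,\qquad \nu=\frac{q_k^2}{k^2+q_k^2}.$$
Put $H_k=H+Dk^2$ and $\omega^-(k;H)=\sqrt{H_k(H_k+b\nu)}$. Then
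$$\min_k\omega^-(k;H)\le\omega_0\le\min_k\omega^-(k;H+\pi^2D/d^2). \tag{5}$$
The upper bound follows from $\mathbf k\parallel\hat{\mathbf x}$ and $u,v\propto\cos q_kz$, with the optimal ratio $u/v$.

For the lower bound, drop $|\mathbf e'|^2$ and minimize over $\hat u$ separately at each $q$. With $S=k_y^2/k^2$ and $Y=S(1-X)$, this gives, per unit area,
$$\mathcal E-\omega^-\mathcal S\ge H_kb\int\frac{dq}{2\pi}\,\frac{X+Y-\nu}{H_k+bY}\,|\hat v|^2 .$$
The fraction is nonnegative at $X=\nu$. Its derivative with respect to $X$ is $[(1-S)H_k+Sb(1-\nu)]/(H_k+bY)^2$, so it is increasing and convex. The mean of $X$ with weight $|\hat v|^2$ is at least $\nu$. By Jensen's inequality the integral is nonnegative, which proves Eq. (5).

For $d/\ell\to\infty$ at fixed $\mu$, the minimum has $kd\gg1$ and $\nu\simeq(\pi/kd)^2$. Both bounds then reduce to minimizing $H+Dk^2+\pi^2b/(2k^2d^2)$, and we recover the known asymptotics [7,8]
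$$\omega_0-H\simeq\sqrt2\,\pi b\,\frac\ell d,\qquad k_0^2\simeq\frac{\pi}{\sqrt2\,\ell d}. \tag{6}$$

A standard concavity argument justifies differentiating this result. Multiply $b$ and $D$ by $\lambda_1$ and $\lambda_2$. Using the old minimizer as a trial state shows that $\omega_0$ changes by at most $(\lambda_1-1)E_{\rm dip}+(\lambda_2-1)E_{\rm ex}$. By Eq. (6), the change is asymptotically $(\sqrt{\lambda_1\lambda_2}-1)(\omega_0-H)$. Letting each $\lambda_i$ approach 1 from both sides gives $E_{\rm dip}\simeq E_{\rm ex}\simeq(\omega_0-H)/2$. Thus
$$n\simeq1,\qquad \beta\simeq\frac{\alpha\pi b\ell}{\sqrt2\,d}\qquad(d\gg\ell). \tag{7a}$$
The factor $\alpha$ shows that the thermal softening of the exchange stiffness is essential.

For $d/\ell\to0$, the lower bound tends to $\sqrt{H(H+b)}$, and so does $\omega_0$. The same argument gives
$$n\simeq\frac{1+\mu}{2\sqrt\mu},\qquad\beta\simeq\frac{b}{2\sqrt\mu}\qquad(d\ll\ell). \tag{7b}$$

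Let us now place condensed magnons in the heated film. We use the states
$$\boldsymbol\xi=s^{-1/2}\hat R\boldsymbol\chi,\qquad\boldsymbol\chi=\psi(\mathbf r)\,\mathbf e(z)\,e^{i\mathbf k_\pm\cdot\mathbf r},$$
with real $\psi$. The rotation $\hat R$ takes $\hat{\mathbf x}$ to $\mathbf m$:
$$\hat R\boldsymbol\chi=\boldsymbol\chi-(\mathbf m_\perp\cdot\boldsymbol\chi)\Big[\hat{\mathbf x}+\frac{\mathbf m_\perp}{1+m_x}\Big].$$
With this choice, $\mathcal S=\int\psi^2d^2r$ holds exactly. The first-order change of $\mathcal E$ is
$$\begin{aligned}
\delta\mathcal E={}&\int h_x|\boldsymbol\chi|^2-\epsilon b\,\mathrm{Re}\langle f\boldsymbol\chi,\hat N\boldsymbol\chi\rangle\\
&-\epsilon D\int\Big[(\alpha-1)f|\nabla\boldsymbol\chi|^2+\tfrac12|\boldsymbol\chi|^2\nabla^2f\Big]
-2b\,\mathrm{Re}\langle(\mathbf m_\perp\cdot\boldsymbol\chi)\hat{\mathbf x},\hat N\boldsymbol\chi\rangle .
\end{aligned}\tag{8}$$

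The symbol of $\hat N$ is bounded, and its $j$th derivatives are $O(k_0^{-j})$ for $k\ge k_0/2$. Hence
$$\big\|\hat N\boldsymbol\chi-\psi\,\hat N(\mathbf e\,e^{i\mathbf k_\pm\cdot\mathbf r})\big\|\le C\sqrt n\,\|\nabla\psi\|/k_0, \tag{9}$$
where $\|\cdot\|$ is the $L^2$ norm. Take a normalized packet of width $\rho\lesssim w$, where $w$ is the scale of $f$. The last three terms of Eq. (8) simplify as follows.

In the second term, $f$ and $\psi$ are real. Only the part of the symbol that is even in $\mathbf k-\mathbf k_\pm$ therefore contributes. The term equals $-\epsilon E_{\rm dip}\int f\psi^2$, with an error $O[\epsilon bn/(k_0\rho)^2]$.

The third term equals $-\epsilon(\alpha-1)E_{\rm ex}\int f\psi^2+O(\epsilon Dn/\rho^2)$. This error is no larger than the previous one, because $Dk_0^2<b/2$.

In the fourth term we use Eq. (9). The $x$ component of $\hat N(\mathbf e\,e^{i\mathbf k\cdot\mathbf r})$ has an amplitude odd in $k_x$. The leading contribution thus has opposite signs in the two valleys.

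The mean shift for equally populated valleys is therefore
$$\overline{\delta\mathcal E}=\int V\psi^2d^2r+O\Big(\frac{\epsilon bn}{(k_0\rho)^2}+\frac{bn\max|\mathbf m_\perp|}{k_0\rho}\Big), \tag{10}$$
with the potential
$$\boxed{V(\mathbf r)=\int|\mathbf e(z)|^2h_x(\mathbf r,z)\,dz-\epsilon\beta f(\mathbf r).} \tag{11}$$
The force on the packet is minus the derivative of $\overline{\delta\mathcal E}$ with respect to its position. Such derivatives obey the same estimates, with $f$ and $\mathbf m_\perp$ replaced by their derivatives. For $k_0^{-1}\ll\rho\ll w$, the force on condensed magnons at rest is thus $-\nabla V$. The first term of Eq. (11) is the mechanism of Ref. [6], and the second is the mechanism assumed in Refs. [3–5].

It remains to find the stray field. To first order,
$$(H-D\nabla^2)\mathbf m_\perp=\mathbf h_\perp,\qquad\mathbf h=-b\hat N(\mathbf m_\perp-\epsilon f\hat{\mathbf x}).$$
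Let $\mathbf p$ be the wave vector of a Fourier component of $f$. Without the tilt, one has the familiar expression
$$\hat h_x=\epsilon b\hat f\,(p_x^2/p^2)\big[1-e^{-pd/2}\cosh pz\big],$$
and $\hat{\mathbf h}_\perp=O(\epsilon b\,pd\,\hat f)$.

Since $H-D\nabla^2+b\hat N\ge H$, the tilt is $O(\epsilon\mu\,pd\,\hat f)$. It changes $\hat h_x$ only by $O(\epsilon b\mu\,p^2d^2\hat f)$. For $w\gg\mu d$ we obtain
$$\hat V(\mathbf p)=\epsilon\beta\hat f(\mathbf p)\Big(L\frac{p_x^2}{p}-1\Big),\qquad L=\frac{nbd}{2\beta}. \tag{12}$$
A single length $L$ thus governs all broad patterns. By Eqs. (7),
$$L\simeq\frac{d^2}{\sqrt2\,\pi\alpha\ell}\quad(d\gg\ell),\qquad L\simeq\frac{(1+\mu)d}{2}\quad(d\ll\ell). \tag{13}$$
In particular, a heated stripe parallel to the field always attracts. A thermal grating with $Lp_x^2=p$ produces no potential at this order.

For $w\sim d$ the tilt matters, as it does in the theory of magnetization ripple [10]. If $w,d\gg\sqrt{D/H}$, exchange drops out of the static problem and $\mathbf m_\perp=\mathbf h_\perp/H$. Then
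$$\partial_x^2\phi+\mu(\partial_y^2+\partial_z^2)\phi=-\epsilon b\,\partial_xf,$$
with $\mu\,\partial_z\hat\phi=\mp p\hat\phi$ at $z=\pm d/2$. The solution is $\hat h_x=\epsilon b\hat fF$, where
$$F(\mathbf p,z)=\frac{p_x^2}{\mu\kappa^2}\left[1-\frac{\cosh\kappa z}{\cosh\frac{\kappa d}2+\frac{\mu\kappa}p\sinh\frac{\kappa d}2}\right],\qquad\kappa^2=p_y^2+\frac{p_x^2}\mu . \tag{14}$$
At the center of a round spot with $w\ll d$, the angular average of $F$ gives the demagnetizing factor $1/(1+\sqrt\mu)$. This is smaller than the value $1/2$ of the rigid spheroid model, because the tilt screens the field.

We can now determine the direction of the supercurrent. In the Gross–Pitaevskii equation with potential $V$, an initially homogeneous condensate acquires the phase $-Vt$. It therefore starts to flow with the current
$$J_i\simeq-t\,\omega''_{ii}\,|\psi|^2\,\partial_iV,$$
where $\omega''_{ii}>0$ are the dispersion coefficients. Near the center of a spot, the direction is set by the curvature of $V$, and not by the sign of $V$ itself.

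Let $f=g(\mathbf r/w)$ with $\hat g\ge0$, as for a Gaussian, and put $\bar F=\int|\mathbf e|^2F\,dz$. Then
$$\left\{\begin{matrix}V(0)\\-w^2\partial_i^2V(0)\end{matrix}\right\}=\epsilon\int\frac{d^2p}{(2\pi)^2}\left\{\begin{matrix}1\\p_i^2\end{matrix}\right\}\hat g(\mathbf p)\,\big[b\bar F(\mathbf p/w)-\beta\big]. \tag{15}$$
At a fixed direction of $\mathbf p$, the prefactor in Eq. (14) is constant. The ratio $\cosh\kappa z/\cosh(\kappa d/2)$ does not increase with $p$, while $\tanh(\kappa d/2)$ increases. Hence $F$ increases strictly from zero whenever $p_x\ne0$.

Each quantity in Eq. (15) therefore decreases strictly with $w$ and is negative for large $w$. In a thick film it is positive for $w\sim d$, because $\beta/b\to0$. *The central frequency shift and each component of the flow near the center thus change sign exactly once as the spot is widened.*

In a thick film these sign changes occur at $w\sim L\gg d$, where Eq. (12) applies. Choosing $\rho=\sqrt{dL}$ makes the errors in Eq. (10), and the averaging of $V$ over the packet, of relative order $\ell/d$.

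For a round spot, let $c_j=\int p^j\hat g/\int\hat g$. The angular averages of $\cos^2\theta$, $\cos^2\theta\sin^2\theta$, and $\cos^4\theta$ are $1/2$, $1/8$, and $3/8$. The frequency shift, the flow across the field, and the flow along the field then change sign at
$$w_0=\frac{c_1}2L,\qquad w_y=\frac{c_3}{4c_2}L,\qquad w_x=3w_y, \tag{16}$$
respectively. The ratio $w_x/w_y=3$ does not depend on the radial profile.

For $f=e^{-r^2/2w^2}$ we have $c_1=\sqrt{\pi/2}$, $c_2=2$, and $c_3=3\sqrt{\pi/2}$, so that
$$\boxed{(w_y,\,w_0,\,w_x)=(3,\,4,\,9)\,\sqrt{\frac\pi2}\,\frac L8\simeq(3,\,4,\,9)\,\frac{d^2}{16\sqrt\pi\,\alpha\ell}.} \tag{17}$$
For $w<w_y$, the condensate leaves the center in all directions. For $w_y<w<w_x$, it flows inward across the field and outward along it. For $w>w_x$, it flows inward from all sides. Between $w_y$ and $w_0$, the transverse flow is already inward although the central frequency is still raised.

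In the opposite limit $d\ll\ell$, we have $k_0L\to0$. The center of every such spot with $w\gg k_0^{-1}$ is then attractive.

The whole Gaussian landscape follows from Eq. (12) and the identity
$$(-\nabla^2)^{-1/2}f=w\sqrt{\pi/2}\,e^{-\zeta}I_0(\zeta),\qquad \zeta=r^2/4w^2,$$
where $I_j$ are modified Bessel functions. We find
$$\frac V{\epsilon\beta}=\frac{w_0}w\Big[G(\zeta)+\frac{x^2}{2w^2}G'(\zeta)\Big]-e^{-2\zeta},\qquad G=e^{-\zeta}(I_0-I_1). \tag{18}$$
On the $y$ axis, $-\partial_\zeta V$ has the sign of
$$\frac{w_0}{\pi w}\int_0^\pi(1-\cos\theta)^2e^{\zeta(1+\cos\theta)}d\theta-2 .$$
This expression increases without bound from $2(w_y/w-1)$. For $w<w_y$, the flow is thus outward along the entire axis. For $w>w_y$, one ridge on each side separates the inflow from the distant outflow.

On the $x$ axis, the square bracket in Eq. (18) falls from 1 at the center to $e^{-1}[5I_1(1)-3I_0(1)]\approx-0.36$ at $x=\pm2w$. A repulsive spot is therefore flanked by two wells.

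Such wells cannot be removed by shaping the spot. Since $h_x=-\partial_x\phi$, Eq. (11) gives the sum rule
$$\int V\,dx=-\epsilon\beta\int f\,dx \tag{19}$$
on every line parallel to the field. Modes localized in inhomogeneous demagnetizing fields are known in patterned elements [11], and laser heating has been proposed as a spin-wave trap [12]. Equation (19) suggests a general statement, which we prove directly from Eq. (2), without the envelope approximation.

*For any $d>0$, $H>0$, and any profile $f$ of the class defined above, and for all sufficiently small $\epsilon>0$, the heated film has a localized mode with frequency below $\omega_0$.*

The proof adapts the variational argument for binding by weak two-dimensional potentials [13,14]. The linearized equilibrium operator $H-D\nabla^2+b\hat N$ is invertible. The implicit function theorem therefore gives a stable equilibrium with $\mathbf m_\perp=O(\epsilon)$ in the Sobolev space $H^2$, and hence uniformly. Consequently $\|\mathbf h\|=O(\epsilon)$.

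Inside the film we also have $\|\phi\|=O(\epsilon)$. Indeed, at each $\mathbf p$, the kernel relating $\hat\phi(z)$ to the components of $s\mathbf m-\hat{\mathbf x}$ is bounded by $(b/2)e^{-p|z-z'|}$.

Measure $r$ in units of $d$. Choose $\psi=1$ for $r<R$, $\psi=\ln(R^2/r)/\ln R$ for $R<r<R^2$, and $\psi=0$ beyond. Then $\|\nabla\psi\|^2=2\pi/\ln R\to0$ as $R\to\infty$.

For the unheated film, $\mathcal E-\omega_0\mathcal S$ is the integral of $|\hat\psi(\mathbf p)|^2$ times a function that vanishes at $\mathbf p=0$. Only the even part of this function contributes, and that part is bounded by $Cp^2$. This contribution tends to zero.

Now consider the four terms of Eq. (8), evaluated with the exact $\mathbf h$ and $\mathbf m_\perp$. The first equals $\int\phi\,|\mathbf e|^2\partial_x\psi^2$ and is bounded by $C\|\phi\|\,\|\nabla\psi\|\to0$. By Eq. (9), the second and third together tend to $-\epsilon\beta\int f\,d^2r$. The fourth has opposite signs in the two valleys, up to $o(1)$, so we choose the valley in which it is not positive.

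Every other term of $\mathcal E$ contains at least two of the factors $\epsilon f$, $\epsilon\nabla f$, $\mathbf m_\perp$, $\nabla\mathbf m_\perp$, and $\mathbf h$. Each of these is $O(\epsilon)$ in $L^2$. The fields $\boldsymbol\chi$ and $\nabla\boldsymbol\chi$ are bounded uniformly in $R$. So is $\hat N\boldsymbol\chi$, apart from the $L^2$ remainder in Eq. (9), and $\|\hat N\|\le1$. These terms therefore sum to $O(\epsilon^2)$ uniformly in $R$, and
$$\limsup_{R\to\infty}\,(\mathcal E-\omega_0\mathcal S)\le-\epsilon\beta\int f\,d^2r+C\epsilon^2 . \tag{20}$$
Since $\beta>0$, the right side is negative for small $\epsilon$. The perturbation vanishes at infinity, so the continuous spectrum still begins at $\omega_0$. By the variational principle, there is a discrete mode below it. This completes the proof.

To compare with experiment, take $b=1750$ G, $\alpha=2$, and $\ell=17$ nm, which corresponds to $A\approx3.7$ pJ/m [15]. For the thickness $d=2.1$ μm used in the calculations of Ref. [6], Eq. (17) gives
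$$(w_y,w_0,w_x)\approx(14,\,18,\,41)\ \mu\text{m}.$$
The frequency profile measured there has a full width of 10 μm, so $w\approx4$ μm. This lies well within the repulsive regime, in agreement with the observed outflow.

The second term of Eq. (11) is nevertheless appreciable. A 20% loss of magnetization contributes about $-35$ MHz, while the observed net shift was about $+80$ MHz. For the 5.6 μm film of Ref. [4], we find $w_y\approx100$ μm.

We thus predict that the transverse flow in a 2.1 μm film reverses when the full width of the hot region exceeds about 30 μm. For a spot with $w=4$ μm, it reverses below $d\approx1.1$ μm, and the longitudinal flow reverses below $d\approx0.65$ μm. A scan along the field, rather than across it as in Ref. [6], should reveal the two wells.

These numbers are leading-order estimates. Corrections in $1/(k_0d)$ and $\mu d/w$ can reach tens of percent for such films. They can be included through Eqs. (3), (4), and (15).

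Our derivation assumes weak heating that is uniform across the thickness, and it omits damping and magnon–magnon interactions. The thresholds refer to the flow launched from a homogeneous condensate. The trapping proof gives no useful estimate of the binding frequency, which may be smaller than the linewidth for very weak heating.

In summary, the potential of a heated pattern consists of a demagnetizing part with zero mean and a strictly attractive local part. The repulsion found in Ref. [6] is the narrow-spot regime of this potential. The conjectured reversal occurs at widths of order $d^2/\ell$, first across the field and then along it, so the flow direction in a given film can be selected by changing the size of the spot. On either side of the reversal, a weak hot spot binds magnons below the bottom of the spectrum.

---

[1] S. O. Demokritov *et al.*, Nature **443**, 430 (2006).

[2] M. Vogel *et al.*, Nat. Phys. **11**, 487 (2015).

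[3] D. A. Bozhko *et al.*, Nat. Phys. **12**, 1057 (2016).

[4] D. A. Bozhko *et al.*, Nat. Commun. **10**, 2460 (2019).

[5] M. R. Schweizer, A. J. E. Kreil, G. von Freymann, B. Hillebrands, and A. A. Serga, J. Appl. Phys. **132**, 183908 (2022).

[6] M. R. Schweizer, F. Kühn, V. S. L'vov, A. Pomyalov, G. von Freymann, B. Hillebrands, and A. A. Serga, Appl. Phys. Lett. **124**, 092402 (2024); arXiv:2311.14476.

[7] E. B. Sonin, Phys. Rev. B **95**, 144432 (2017).

[8] G. Li, C. Sun, T. Nattermann, and V. L. Pokrovsky, "Long-wave magnons in a ferromagnetic film," arXiv:1710.05362.

[9] A. Kreisel, F. Sauli, L. Bartosch, and P. Kopietz, Eur. Phys. J. B **71**, 59 (2009).

[10] K. J. Harte, J. Appl. Phys. **39**, 1503 (1968).

[11] J. Jorzick *et al.*, Phys. Rev. Lett. **88**, 047204 (2002).

[12] F. Busse, M. Mansurova, B. Lenk, M. von der Ehe, and M. Münzenberg, Sci. Rep. **5**, 12824 (2015).

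[13] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[14] K. Yang and M. de Llano, Am. J. Phys. **57**, 85 (1989).

[15] S. Klingler *et al.*, J. Phys. D **48**, 015001 (2015).
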